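# Optimal tree decompositions of outerstring graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Oh and Xue proved that an $n$-vertex outerstring graph of arboricity $d$ has treewidth $O(d\log n)$. We extend their theorem to dense graphs: an outerstring graph with no *induced* $K_{t,t}$ has tree-independence number $O(t\log(2n/t))$. This is tight in both parameters. We also determine, up to absolute constant factors, the maximum treewidth of outerstring graphs of given arboricity and of those with no $K_{t,t}$ subgraph. Finally, we construct string graphs of girth at least five that exclude a fixed biclique and a fixed wall as induced minors, yet have tree-independence number $2^{\Omega(\sqrt{\log n})}$. This disproves a conjectured polylogarithmic bound for such graphs.

## 1. Introduction

A *string graph* is the intersection graph of curves (*strings*) in the plane. It is *outerstring* if the strings lie in a disk and each has an endpoint, its *anchor*, on the boundary. The *tree-independence number* $\operatorname{tw}_\alpha(G)$ is the least $k$ such that $G$ has a tree decomposition whose bags all have independence number at most $k$. Logarithms are to base 2 unless indicated.

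### Previous results

An, Oh and Xue [2] proved that $n$-vertex outerstring graphs of arboricity $d$ have treewidth $O(d\log n)$, with a lower bound of $\Omega(d\log(n/d))$. String graphs with no $K_{t,t}$ subgraph have arboricity $O(t\log t)$, by work of Fox and Pach and of Lee (see [10] and [2, Lemma 1]). So outerstring graphs with no $K_{t,t}$ subgraph have treewidth $O(t\log t\log n)$. Here the construction in [2] gives only $\Omega(t\log(n/t))$.

Less is known when large cliques are allowed. Bešter Štorgel, Choi, Koerts and Vasić [3] proved $\operatorname{tw}_\alpha<16d(6d-5)$ for outerstring graphs with no induced star $K_{1,d}$. If only an induced $K_{t,t}$ is excluded, the best bound I know of is $(\log n)^{O_t(1)}$. It follows by combining [2] with Ramsey's theorem and the reduction of Chudnovsky, E S and Lokshtanov [5].

For graphs excluding both $K_{t,t}$ and the $t\times t$ wall as induced minors, it is conjectured that $\operatorname{tw}_\alpha\le(\log n)^{O_t(1)}$ (see [4, 5]). Chudnovsky, Codsi, E S and Lokshtanov [4] proved the upper bound $2^{O_t(\log^{1-\epsilon}n)}$ for some $\epsilon=\epsilon(t)>0$. The lower bound recorded there is $\Omega(\log n)$.

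### New results

All implied constants below are absolute.

**Theorem 1.** For $n\ge t\ge2$, the maximum tree-independence number of an $n$-vertex outerstring graph with no induced $K_{t,t}$ is $\Theta\big(t\log(2n/t)\big)$.

**Theorem 2.** The maximum treewidth of an $n$-vertex outerstring graph

- (a) of arboricity at most $d$ is $\Theta\big(d\log(2n/d)\big)$, for $n\ge d\ge 2$;
- (b) with no $K_{t,t}$ subgraph is $\Theta\big(t\log t\cdot\log\frac{2n}{t\log t}\big)$, for $t\ge2$ and $n\ge t\log t$.

All three upper bounds come from one statement, Theorem 4, which contains the main theorem of [2] as a special case. Its proof also improves the quadratic bound of [3] to $21(d-1)+4$.

The last result shows that anchoring cannot be replaced by excluded induced minors. It disproves the conjecture above.

**Theorem 3.** There is a constant $t$ with the following property. For infinitely many $n$, there is a 2-degenerate $n$-vertex string graph of girth at least five that has neither $K_{t,t}$ nor the $t\times t$ wall as an induced minor and has tree-independence number at least $2^{\sqrt{2\log n}}/24$.

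## 2. A general upper bound

We use the standard fact that an outerstring graph has a representation by simple polygonal curves in general position. They meet the boundary only at their distinct anchors, and they meet each other in finitely many proper crossings. Write $\gamma_v$ for the string of $v$. Order the vertices linearly by their anchors, and write $X<Y$ if all of $X$ precedes all of $Y$. The Jordan curve theorem gives:

**(X)** Two disjoint arc-connected subsets of the disk cannot contain alternating pairs of boundary points.

Two vertices *touch* if they are equal or adjacent. Two sets touch if a vertex of one touches a vertex of the other.

Call a family $\mathcal F$ of subsets of $V(G)$ *admissible* if it contains all singletons, is closed under taking subsets, and contains the union of any two of its members that do not touch. Put
$$\mu(S)=\max\{|F|:F\subseteq S,\ F\in\mathcal F\}.$$
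This function is monotone and subadditive. The two main examples are the family of all sets, where $\mu$ is cardinality, and the family of independent sets, where $\mu$ is the independence number.

Fix $\varepsilon=2^{-15}$. For a positive integer $s$, call $\mathcal F$ *$s$-sparse* if, for all $s$-element sets $X,Y\in\mathcal F$, at most $\varepsilon s^2$ pairs in $X\times Y$ touch. By averaging over $s$-element subsets, this implies:

**(S)** If $X,Y\in\mathcal F$ each have at least $s$ elements, then independent uniformly random vertices $x\in X$ and $y\in Y$ touch with probability at most $\varepsilon$.

**Theorem 4.** Let $G$ be an $n$-vertex outerstring graph, let $s\le n$, and let $\mathcal F$ be admissible and $s$-sparse. Then $G$ has a tree decomposition in which every bag $B$ satisfies
$$\mu(B)\le 3024\,s\log(4n/s)+4 .$$

The proof repeatedly removes all vertices whose neighbourhoods have small $\mu$. In a dense graph, one round may remove very few vertices, so the edge counting of [2] is unavailable. Instead, we find a quantity defined by the anchor order that halves in every round.

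## 3. The halving lemma

Put $\eta=1/12$. Let $\nu,\nu'$ be probability measures on a finite linearly ordered set $\Omega$. Say that $(\nu,\nu')$ *alternates* if there are consecutive intervals $I_1<I_2<I_3$ such that, with $I_4=\Omega\setminus(I_1\cup I_2\cup I_3)$,
$$\nu(I_1),\ \nu'(I_2),\ \nu(I_3),\ \nu'(I_4)\ \ge\ \eta .$$

**Lemma 5.** Let $\nu_1,\dots,\nu_M$ be probability measures on $\Omega\neq\emptyset$, each giving every point mass less than $\eta$. If no pair $(\nu_a,\nu_b)$ with $a\ne b$ alternates, then $|\Omega|\ge 6M+1$.

*Proof.* We use induction on $M$; the case $M=0$ is trivial. Choose an inclusion-minimal interval $W$ such that $\nu_a(W)\ge1-2\eta$ for some $a$. Removing an endpoint of $W$ shows that $\nu_b(W)<1-\eta$ for every $b$.

Let $I_1$ and $I_3$ be the shortest initial and final segments of $W$ with $\nu_a$-mass at least $\eta$. Each has mass less than $2\eta$. The remaining middle interval $I_2$ therefore has mass greater than $1-6\eta=6\eta$, so it has at least seven points.

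For $b\neq a$, non-alternation forces $\nu_b(I_2)<\eta$. Discard $\nu_a$ and contract $I_2$ to one point. The hypotheses still hold, and $|\Omega|$ has dropped by at least six. ∎

Assume the hypotheses of Theorem 4. For $U\subseteq V(G)$, let $p(U)$ be the largest $p$ such that $U$ contains $s$-element members $X_1<\dots<X_p$ of $\mathcal F$. Define
$$U'=\{v\in U:\ \mu(N[v]\cap U)\ge144s\}.$$

**Lemma 6.** $p(U')\le p(U)/2$.

*Proof.* Write $p=p(U)$. Take sets $X_1<\dots<X_{p(U')}$ witnessing $p(U')$, and let $H_a$ be the smallest interval of $U$ containing $X_a$.

If $\mu(H_a)\ge4s$, then $H_a$ contains four successive $s$-element members of $\mathcal F$. So there are at most $p/4$ such indices. Discard them, and let $M$ be the number of remaining indices. It suffices to prove $M\le p/5$, and we may assume $M\ge1$.

The complement in $U$ of the remaining intervals $H_a$ consists of at most $M+1$ intervals. Cut each of these greedily into intervals with $\mu=s$ and at most one leftover interval with $\mu<s$. Together with the $H_a$, these partition $U$ into *cells*. Let $\Omega$ be the ordered set of cells. Every cell has $\mu<4s$, and every cell other than a leftover contains an $s$-element member of $\mathcal F$. Hence
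$$|\Omega|\le p+M+1. \tag{1}$$

For $v\in U'$, fix $J_v\in\mathcal F$ with $J_v\subseteq N[v]\cap U$ and $|J_v|=144s$. Independently for each remaining index $a$, choose $v_a\in X_a$ uniformly and then $w_a\in J_{v_a}$ uniformly. Let $\nu_a$ be the distribution of the cell containing $w_a$. Every cell has $\nu_a$-mass less than $4/144=1/36$.

For $a\ne b$,
$$\Pr\big[\{v_a,w_a\}\text{ touches }\{v_b,w_b\}\big]\le4\varepsilon=\tfrac1{8192}. \tag{2}$$
Indeed, (S) applies to $(v_a,v_b)$ directly. It applies to $(v_a,w_b)$ after conditioning on $v_b$, to $(w_a,v_b)$ after conditioning on $v_a$, and to $(w_a,w_b)$ after conditioning on both.

Suppose that $(\nu_a,\nu_b)$ alternates, with witnesses $I_1,\dots,I_4$. Remove the cells $H_a,H_b$ from these four sets. Each of the four relevant masses is still at least $1/12-2/36=1/36$. Independently choose cells $x_i\in I_i$, using $\nu_a$ conditioned on $I_i$ for $i=1,3$, and $\nu_b$ conditioned on $I_i$ for $i=2,4$.

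View the cells as points on a circle, in order. The six points $H_a,H_b,x_1,\dots,x_4$ are distinct. The polygonal paths $x_1H_ax_3$ and $x_2H_bx_4$ have alternating ends, so they meet. Thus there are fixed $i\in\{1,3\}$ and $j\in\{2,4\}$ for which the chords $H_ax_i$ and $H_bx_j$ cross with probability at least $1/4$.

Now undo the conditioning. With probability at least $\frac14\cdot36^{-2}=\frac1{5184}$, the pairs $v_aw_a$ and $v_bw_b$ occupy four distinct cells and alternate around the circle. They are then edges of $G$, and they touch by (X). This contradicts (2).

So no pair alternates. Lemma 5 and (1) give $6M+1\le p+M+1$, that is, $M\le p/5$. ∎

## 4. From layers to a tree decomposition

**Lemma 7.** Let $G$ be outerstring, let $\mathcal F$ be admissible, and let $D$ be a positive integer. Suppose that $V(G)=U_1\supseteq\dots\supseteq U_{L+1}=\emptyset$, and that $\mu(N[v]\cap U_i)\le D$ whenever $v\in U_i\setminus U_{i+1}$. Then $G$ has a tree decomposition whose bags have $\mu\le21DL+4$.

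Step 1 below adapts the crossing-level idea of [2]. Step 3 is the usual Robertson–Seymour recursion; compare [7] for independence number.

*Proof.* Assume $|V(G)|\ge3$ and put $k=3DL$. Say that $\gamma_v$ has *level* $i$ if $v\in U_i\setminus U_{i+1}$.

Let $H$ be the plane graph formed by the boundary and the strings. Its vertices are the crossings and the endpoints of strings, together with subdivision points on strings that make $H$ simple. For $x\in V(H)$, let $\ell(x)$ be the least level of a string through $x$.

*Step 1. From each $x\in V(H)$ there is a walk $P_x$ to an anchor such that the set $S_x$ of vertices whose strings meet $P_x$ satisfies $\mu(S_x)\le D\ell(x)$.*

Use induction on $\ell(x)$. Follow a string $\gamma_v$ of level $\ell(x)$ from $x$ towards its anchor. At the first vertex $y$ with $\ell(y)<\ell(x)$, if there is one, switch to $P_y$. Every string met before switching belongs to $N[v]\cap U_{\ell(x)}$. Subadditivity gives the bound. Note that $P_x$ is trivial when $x$ is an anchor.

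*Step 2. If $F\subseteq V(G)$ and $|F|=3q>0$, then there is a set $S$ with $\mu(S)\le k$ such that $|F\setminus Q|\ge q$ for every component $Q$ of $G-S$.*

Partition the anchors into three intervals, each containing $q$ anchors of $F$. Colour $x\in V(H)$ with 1, 2 or 3 according to the interval in which $P_x$ ends. Extend $H$ to a triangulation of the disk by adding edges only. Exactly one boundary edge has colours 1 and 2. By the parity argument of Sperner's lemma, some triangle $xyz$ has all three colours.

Put $S=S_x\cup S_y\cup S_z$, so $\mu(S)\le k$. The three walks and the sides of the triangle form an arc-connected set that is disjoint from every string outside $S$. By (X), the anchors of a component of $G-S$ lie in one of the three boundary arcs between the ends of the walks. Each such arc misses one of our three intervals.

*Step 3. Put $w=6k+3$. If $C$ is a nonempty connected vertex set with $\mu(N(C))\le w$, then $G[N[C]]$ has a tree decomposition with $N(C)$ inside one bag and with $\mu\le7k+4$ on all bags.*

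Use induction on $|C|$, and write $W=N(C)$. If $\mu(W)<w$, let $S=\emptyset$. Otherwise choose $F\in\mathcal F$ with $F\subseteq W$ and $|F|=w$, and take $S$ from Step 2. Pick $v\in C$ and form the bag
$$R=W\cup(S\cap C)\cup\{v\},\qquad \mu(R)\le w+k+1=7k+4.$$

Let $C'$ be a component of $G[C\setminus R]$, so that $N(C')\subseteq R$. We claim that $\mu(N(C'))\le w$. This is immediate if $\mu(W)<w$.

Otherwise, let $Q$ be the component of $G-S$ containing $C'$. The set $F\setminus(Q\cup S)$ has at least $(2k+1)-k=k+1$ elements and does not touch $Q$. Admissibility therefore gives $\mu(W\cap Q)\le w-k-1$. Since $N(C')\subseteq(W\cap Q)\cup S\cup\{v\}$, the claim follows.

Attach the inductively obtained decompositions for the sets $C'$ to the bag $R$. This completes Step 3. Applying it to the components of $G$ proves the lemma. ∎

**Proof of Theorem 4.** Put $U_1=V(G)$ and $U_{i+1}=U_i'$, and let $L=\lfloor\log(n/s)\rfloor+2$. Since $p(U_1)\le n/s$, Lemma 6 gives $p(U_L)=0$. Thus $\mu(U_L)<s$, and so $U_{L+1}=\emptyset$. Apply Lemma 7 with $D=144s$. ∎

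If $G$ has no induced $K_{1,d}$, where $d\ge2$, then Lemma 7 applies to independent sets with $L=1$ and $D=d-1$. This gives the announced bound $\operatorname{tw}_\alpha(G)\le21(d-1)+4$.

## 5. The upper bounds in Theorems 1 and 2

**Lemma 8.** Let $G$ be outerstring with no induced $K_{t,t}$. Let $\lambda\ge3$ be an integer and put $s=t\lambda^2$. If $X,Y$ are independent sets of size $s$, then at most $s+4s^2/\lambda$ pairs in $X\times Y$ touch.

*Proof.* Put $A=X\setminus Y$, $B=Y\setminus X$ and $r=2t\lambda$. The number of touching pairs is $|X\cap Y|+e(A,B)$. Suppose that $e(A,B)>4s^2/\lambda=2rs$.

For each $b\in B$, list its neighbours in $A$ in the order in which $\gamma_b$, traversed from its anchor, first meets them. Call all but the first $r$ of them *late* for $b$. There are more than $rs$ late incidences, so some $a^*\in A$ is late for $r$ vertices $b_1,\dots,b_r$. Number these around the boundary, starting from the anchor of $a^*$.

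Let $\beta_j$ be the initial part of $\gamma_{b_j}$ up to, but excluding, its first point on $\gamma_{a^*}$. For $a\in A\setminus\{a^*\}$, put
$$I_a=\{j:\gamma_a\cap\beta_j\ne\emptyset\}.$$
Each $I_a$ is an interval. Otherwise there are $i<j<k$ with $i,k\in I_a$ and $j\notin I_a$, and the sets $\beta_i\cup\gamma_a\cup\beta_k$ and $\beta_j\cup\gamma_{a^*}$ contradict (X).

By lateness, every index belongs to at least $r$ of these intervals, counted with multiplicity. Fewer than $t$ intervals contain any given $t$ indices, since there is no induced $K_{t,t}$.

Split $\{1,\dots,r\}$ into $\lambda$ blocks of $2t$ consecutive indices. An interval through the $t$-th index of a block lies inside that block, or contains its first $t$ indices, or contains its last $t$ indices. So at least $r-2t$ nonempty intervals lie inside each block. Hence
$$|A|\ge\lambda(r-2t)=2t\lambda(\lambda-1)>s,$$
a contradiction. ∎

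For Theorem 1, take $\lambda=2^{18}$. Lemma 8 shows that the independent sets form an $s$-sparse family with $s=2^{36}t$.

For Theorem 2(a), two sets $X,Y$ of size $s$ have at most $s+2|E(G[X\cup Y])|\le(4d+1)s$ touching pairs. So the family of all sets is $s$-sparse with $s=2^{15}(4d+1)$. For Theorem 2(b), use this with the arboricity bound $d=O(t\log t)$ quoted in Section 1.

In each case, apply Theorem 4 if $s\le n$, and use a single bag if $s>n$. This proves all three upper bounds.

## 6. Matching lower bounds

The following observation will be used twice.

**Observation 9.** Suppose that a graph is partitioned into a sequence of induced paths, called *rows*, such that:

- each vertex has at most one neighbour in all earlier rows together;
- vertices having such a neighbour are never consecutive in a row;
- each vertex has at most one neighbour in each later row.

Then the graph is 2-degenerate and has girth at least five.

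*Proof.* In any subgraph, the leftmost vertex of the last row it meets has degree at most two. For a cycle, take a maximal subpath in the last row it meets. Its ends are distinct and have earlier neighbours on the cycle. So the subpath has at least three vertices, and these two neighbours are distinct. ∎

### Theorems 1 and 2(a)

We use a variant of the construction in [2] and of the layered wheels of Sintiari and Trotignon [11].

Take $L$ horizontal segments across a rectangle and process them from top to bottom. Suppose that $N$ vertical *legs* descend from earlier rows. Cut the current segment into $2N+2$ consecutive closed *bars*, so that the $j$-th leg crosses the interior of the $2j$-th bar. From the interior of each bar, draw a new leg to the bottom of the rectangle, avoiding the existing legs.

Each bar together with its leg can be traced by an anchored curve. We obtain an outerstring graph with $3^L-1$ vertices. It has $L$ pairwise adjacent rows, each containing an edge, and it satisfies Observation 9.

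Replace each vertex by $m$ pairwise nonadjacent twins. Taking parallel copies of the strings in a general-position representation shows that the result is outerstring. It is 3-colourable. It is $2m$-degenerate, so it has arboricity at most $2m$. It has no $K_{m+1,m+1}$ subgraph, since one would project to a 4-cycle.

The $m$ copies of each row together form a $K_{mL}$ minor. Hence the treewidth is at least $\max(1,mL-1)$, and the tree-independence number is at least $mL/3$.

Take $m=\lfloor t/2\rfloor$ for Theorem 1 and $m=\lfloor d/2\rfloor$ for Theorem 2(a). In both cases put $L=\lfloor\log_3(n/m+1)\rfloor\ge1$ and pad with isolated vertices. This proves both lower bounds. ∎

### Theorem 2(b)

Fox [9] used expanders to construct dense incomparability graphs without large bicliques. We use this idea at many scales at once, and show that the contributions of the scales to a biclique decay geometrically.

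We need the standard existence of cubic expanders with a uniform spectral gap. It gives an absolute integer $\sigma\ge1$ and, for every even $m\ge48$, a connected cubic graph $\Gamma$ on $m$ vertices with the following property. Every real function on $V(\Gamma)$ that changes by at most 2 along each edge has variance at most $\sigma^2$ under the uniform distribution.

Write $\delta$ for distance in $\Gamma$, and put $D=\lfloor\frac14\log(m/3)\rfloor\ge1$. Let $\rho(x)$ be the exponent of 2 in the positive integer $x$. Define $G$ on $\{1,\dots,2^LD\}\times V(\Gamma)$ by making distinct vertices $(x,p)$ and $(y,q)$ adjacent when
$$|x-y|\le2^{\min(\rho(x),\rho(y))}\,\delta(p,q).$$
Call $\rho(x)$ the *rank* of $(x,p)$.

**$G$ is outerstring.** Let $V(\Gamma)=\{z_0,\dots,z_{m-1}\}$. Represent $(x,p)$ by the polygonal curve through the points
$$\big(x+2^j\delta(p,z_k),\ jm+k\big),\qquad 0\le j\le\rho(x),\quad 0\le k<m,$$
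in order of height. All these curves start on the horizontal axis and lie above it.

Consider $(x,p)$ and $(y,q)$, with smaller rank $i$. Over their common heights, the horizontal difference of their curves has range exactly
$$[\,x-y-2^i\delta(p,q),\ x-y+2^i\delta(p,q)\,].$$
Containment follows from the triangle inequality, and the ends are attained for $j=i$ and $z_k\in\{p,q\}$. So the curves meet exactly when the vertices are adjacent.

**$G$ has a clique minor of order at least $LDm/4$.** A ball of radius $4D-1$ in $\Gamma$ has at most $3\cdot2^{4D-1}\le m/2$ vertices. We can therefore greedily choose at least $m/4$ disjoint pairs $\{p,p'\}$ with $\delta(p,p')\ge4D$.

For each chosen pair, each $0\le i<L$, and each odd $r\in[1,2D]$, take the set
$$\{x\in\{1,\dots,2^LD\}:\ x\equiv2^ir \pmod{2^{i+1}D}\}\times\{p,p'\}.$$
Its vertices have rank $i$, and all these sets are disjoint. Each is connected, since $(x,p)$ is adjacent to $(x,p')$ and, when it exists, to $(x+2^{i+1}D,p')$.

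Moreover, such a set touches every vertex $(y,q)$ of rank at least $i$. Indeed, one of $p,p'$ is at distance at least $2D$ from $q$, and some $x$ in the progression satisfies $|x-y|\le2^{i+1}D$. So the sets are pairwise adjacent.

**$G$ has no $K_{2u,2u}$ subgraph, where $u=4\sigma^2m$.** Suppose it has one. By comparing the median ranks of its sides, we find $i$ and two $u$-element sets $A,B$, complete to each other, with all ranks in $A$ at most $i$ and all ranks in $B$ at least $i$.

Fix $0\le j\le i$ and put $\lambda=2^{i-j}$. For $p\in V(\Gamma)$, define
$$f^+(p)=\min_{(y,q)\in B}\big(2^{-j}y+\delta(p,q)\big),\qquad f^-(p)=\max_{(y,q)\in B}\big(2^{-j}y-\delta(p,q)\big).$$
The function $g=f^+-f^-$ changes by at most 2 along each edge. Let $\bar g$ be its mean.

If $B$ has $b\ge1$ vertices with second coordinate $q$, their first coordinates are distinct multiples of $2^i$. Thus $g(q)\le-(b-1)\lambda$. Averaging over $q$ gives
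$$\lambda+\sigma\le\lambda(u/m-1)\le\mathbb E\max(-g,0)\le\max(-\bar g,0)+\sigma .$$
Hence $\bar g\le-\lambda$.

If $(x,p)\in A$ has rank $j$, then the integer $2^{-j}x$ lies in $[f^-(p),f^+(p)]$. For a given $p$, such vertices exist only if $g(p)\ge0$, and then their number is at most
$$g(p)+1\le g(p)-\bar g\le (g(p)-\bar g)^2/\lambda .$$
So $A$ has at most $\sigma^2m\,2^{j-i}$ vertices of rank $j$. Summing over $j\le i$ gives $|A|\le2\sigma^2m<u$, a contradiction.

**Choice of parameters.** For large $t$, let $m$ be the largest even integer at most $t/(8\sigma^2)$. Then $mD=\Theta(t\log t)$ and $mD\le\frac12t\log t$. With $L=\lfloor\log\frac{2n}{t\log t}\rfloor\ge1$, the graph $G$ has at most $n$ vertices, no $K_{t,t}$ subgraph, and treewidth $\Omega(Lt\log t)$. For bounded $t$, use the graph of girth at least five from the previous subsection. This completes the proof of Theorem 2. ∎

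## 7. Strings without anchors: proof of Theorem 3

### Construction

We define graphs $B_c$, each partitioned into $2^c$ induced paths called rows. Each row runs from a *left terminal* to a *right terminal*. The graph $B_0$ is a single vertex, which serves as both terminals.

Let $c\ge1$ and $h=2^c$. Let $A$ consist of two disjoint copies of $B_{c-1}$, with rows numbered $1,\dots,h/2$ and $h/2+1,\dots,h$, respectively. For $1\le j\le h$, let

- $A^j$ be a copy of the subgraph of $A$ induced by rows $1,\dots,j$;
- $Z^j$ be a star with centre $z^j_j$ and leaves $z^j_1,\dots,z^j_{j-1}$.

Arrange these disjoint pieces in the order
$$Z^1,\ A^1,\ Z^2,\ A^2,\ \dots,\ Z^h,\ A^h .$$
Join $z^j_i$ to the left terminal of row $i$ in $A^j$. If $i<j$, also join it to the right terminal of row $i$ in $A^{j-1}$. This is $B_c$. Its row $i$ starts at $z_i^i$, passes through all subsequent pieces, and ends at the right terminal of row $i$ in $A^h$.

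Call the centres of the stars created at any stage of the recursion *hubs*, and call their leaves *spokes*. Every edge is a row edge or a star edge. A spoke is followed in its row by a hub or by a copy of $B_0$. So Observation 9 applies, with the rows in decreasing order. Thus $B_c$ is 2-degenerate and has girth at least five.

**String representation.** Inductively, draw row $i$ at height $i$ across a rectangle, cut into one bar per vertex. Each hub also has a vertical leg descending through the bars of its spokes, and no further. Deleting top rows preserves such a drawing. For the inductive step, stack two drawings to obtain $A$, and place the pieces side by side. Then extend the bar of each $z_j^j$ to the left side of the rectangle, passing above all earlier pieces. Hence $B_c$ is a string graph.

**Size and width.** Let $n_c=|V(B_c)|$. Since $n_{c-1}\ge h/2$,
$$n_c\le2hn_{c-1}+h^2\le2^{c+2}n_{c-1}.$$
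Thus $\log n_c\le c(c+5)/2\le(c+3)^2/2$. The rows form a $K_h$ minor, and $B_c$ is 3-colourable. Therefore
$$\operatorname{tw}_\alpha(B_c)\ge 2^c/3\ge2^{\sqrt{2\log n_c}}/24 .$$

It remains to exclude the two induced minors.

### Two structural lemmas

For $U\subseteq V(B_c)$, define a set $S(U)$ as follows. If $c=0$, put $S(U)=U$. Otherwise put $S(U)=U\cap Z^j$, where $j$ is largest with $z_j^j\in U$. If there is no such $j$, put $S(U)=\emptyset$. Since edges between different pieces join consecutive pieces, we have:

**(C)** The set $S(U)$ meets every path in $B_c[U]$ from a left terminal to a right terminal. If it is nonempty, it lies in the closed neighbourhood of a vertex of $U$.

Taking $U$ to be the union of two such paths shows that **any two left-to-right paths in $B_c$ touch**.

**Lemma 10.** For distinct $u,v\in V(B_c)$, there are at most eight pairwise non-touching connected sets in $B_c-\{u,v\}$ that each contain a neighbour of $u$ and a neighbour of $v$.

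*Proof.* Vertices other than hubs have degree at most three, so assume that both $u$ and $v$ are hubs. By symmetry, suppose that $v$ was created at stage $c'$ and $u$ at a stage at least $c'$.

Thus $v=z_j^j$ in a copy of $B_{c'}$, possibly with some top rows deleted. In this copy, put $R=A^{j-1}\cup Z^j\cup A^j$, where $A^0=\emptyset$. All stars meeting $R$, other than $Z^j$, come from earlier stages. So the star of $u$ is disjoint from $R$.

At most four of the given sets contain a row-neighbour of $u$ or $v$. Every other set contains a path from a spoke of $v$ to a spoke of $u$, and this path leaves $R$.

Apart from $v$, only left terminals of $A^{j-1}$ and right terminals of $A^j$ can have neighbours outside $R$. So the path contains a subpath joining a left and a right terminal within $A^{j-1}$ or within $A^j$. Each of these two graphs is an induced subgraph of two disjoint copies of $B_{c'-1}$. By (C), there are at most four pairwise non-touching subpaths of this kind. ∎

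**Lemma 11.** If $B_c[U]$ has maximum degree at most four, then it has treewidth at most 76.

*Proof.* Put $S=S(U)$, so $|S|\le5$ by (C). Let $T_c$ be the complete binary tree with leaves $1,\dots,2^c$. Identify each node with the interval of leaves below it.

A *left frame* in a tree decomposition is a subtree, identified with $T_c$, such that

- its bags have size at most 35, and
- leaf $i$ contains the left terminal of row $i$ whenever that vertex is present in the graph.

Define *right frames* in the same way. We prove by induction on $c$ that $B_c[U]$ has a tree decomposition with bags of size at most 77, with a left frame and a right frame whose root bags both contain $S$. For $c=0$, one bag suffices.

Let $c\ge1$. Throughout, omit all vertices outside $U$.

*Splitting $A^j$.* The graph $A^j$ consists of induced subgraphs, possibly empty, of two copies of $B_{c-1}$. Let $C_j$ be the union of their two sets $S(\cdot)$, so $|C_j|\le10$. By (C), $A^j$ has a separation $(X_j,Y_j)$ with $X_j\cap Y_j=C_j$, with its left terminals in $X_j$ and its right terminals in $Y_j$.

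Restrict the two inductive decompositions to $X_j$, and join the roots of their left frames to a new node with bag $C_j$. This gives a decomposition of $X_j$ with a left frame $T_c$ whose root bag is $C_j$. In the same way, obtain a separate decomposition of $Y_j$ with a right frame whose root bag is $C_j$. Put $C_0=Y_0=\emptyset$, with a frame of empty bags.

*Gluing across $Z^j$.* For $1\le j\le h$, identify the frames of $Y_{j-1}$ and $X_j$, taking unions of corresponding bags. Add $z_i^j$ to leaf $i$ for $i<j$. Add $z_j^j$ and $S$ to every bag of the identified frame.

The resulting decomposition covers all edges within $Y_{j-1}\cup Z^j\cup X_j$. Its bags have size at most $35+35+1+1+5=77$. Its root bag is
$$C_{j-1}\cup C_j\cup\{z_j^j\}\cup S,$$
which has size at most 26.

*Assembling the pieces.* Use these $h$ roots, in order, as the leaves of a new copy of $T_c$. Give an internal node $[a,b]$ with children $[a,m]$ and $[m+1,b]$ the bag
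$$C_{a-1}\cup C_m\cup C_b\cup S,$$
which has size at most 35. Finally, add $S$ to the root bag of the decomposition of $Y_h$, and join that root to the root of the new tree.

In the new tree, $S$ occurs everywhere. For $j<h$, the set $C_j$ occupies exactly the path from leaf $j$ to leaf $j+1$. The set $C_h$ occupies the path from leaf $h$ to the root. These are the only vertices shared by different pieces, so we have a tree decomposition of $B_c[U]$. The new tree is a left frame, and the frame of $Y_h$ is a right frame. ∎

### Excluding the induced minors

We use two known results.

1. (Aboulker, Adler, Kim, Sintiari and Trotignon [1].) For every $r$, a graph with a sufficiently large wall as an induced minor has an induced subgraph that is a subdivision of the $r\times r$ wall or the line graph of such a subdivision.

2. (Chudnovsky, Hajebi and Spirkl [6].) For all $a,b,r$, there is $t$ such that every graph with a $K_{t,t}$ induced minor contains either the $r\times r$ wall as an induced minor or an *$(a,b)$-constellation*. The latter consists of an independent set of $a$ vertices and $b$ pairwise non-touching paths avoiding it, where each path contains a neighbour of each of the $a$ vertices.

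The induced subgraphs in the first result have maximum degree at most four, and their treewidth tends to infinity with $r$. By Lemma 11, some fixed wall is therefore not an induced minor of any $B_c$.

Lemma 10 excludes $(2,9)$-constellations. By the second result, some fixed complete bipartite graph is also not an induced minor of any $B_c$. Taking $t$ large enough for both exclusions proves Theorem 3. ∎
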